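\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\tcob}{\mathbf{2Cob}^{n}}
\newcommand{\tdcob}{\mathbf{2Cob}^{n}_{\mathrm{dec}}}
\newcommand{\Phf}{\mathbf{vProf}_{\mathrm{hf}}}
\newcommand{\Pfin}{\mathbf{vProf}_{\mathrm{fin}}}
\newcommand{\Mor}{\mathbf{Mor}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\DCob}{\mathbb{C}\mathrm{ob}}
\newcommand{\DProf}{\mathbb{P}\mathrm{rof}}
\newcommand{\DMor}{\mathbb{M}\mathrm{or}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CRS}{\mathrm{CRS}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\To}{\Rightarrow}

\begin{document}

\title[A short construction of the once-extended Quinn TQFT]{A short construction of the once-extended Quinn TQFT by integration over spaces of extensions}
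\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faria Martins and Porter proved that Quinn's TQFT, attached to a homotopy finite space $B$, has a once-extended version in every dimension, with values in profunctors or in the Morita bicategory. We give a short proof of their theorem. An extended cobordism acts on a map from its incoming face to $B$ by integrating, over the extensions of that map, their restrictions to the outgoing face. With this definition, vertical composition is Fubini's theorem, and horizontal composition, the hardest step of the original proof, is the contractibility of a path space. We obtain the same symmetric monoidal bifunctor, its finitary and Morita-valued forms, and the theories attached to finite crossed complexes.
\end{abstract}

\maketitle

\section{Introduction}

A space $B$ is \emph{homotopy finite} if it has finitely many path components and finitely many non-trivial homotopy groups, all of them finite. To such a space Quinn \cite[Lecture 4]{Quinn} attached a TQFT in every dimension. Its state space on a closed manifold $\Sigma$ has as basis the path components of the mapping space $B^\Sigma$. Its matrix elements count maps from cobordisms to $B$, by means of the \emph{homotopy content}
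\[
\chi(X)=\sum_{[x]\in\pi_0(X)}\chi(X,x),\qquad \chi(X,x)=\prod_{i\ge1}|\pi_i(X,x)|^{(-1)^i}.
\]
When $B$ classifies a finite group, this is untwisted Dijkgraaf--Witten theory.

Faria Martins and Porter \cite{FMP} categorified the construction, replacing $\pi_0(B^\Sigma)$ by the fundamental groupoid of $B^\Sigma$. The purpose of this paper is to prove their theorem with no counting beyond what Quinn's unextended theory already needs.

\subsection{The three versions of the once-extended theory}
Let $\tcob$ be the symmetric monoidal bicategory of closed smooth $n$-manifolds, cobordisms, and diffeomorphism classes of extended cobordisms. No orientations are assumed. Let $\Phf$ and $\Pfin$ be the bicategories of $\Vect$-valued profunctors between homotopy finite, respectively finite, groupoids, and let $\Mor$ be that of algebras and bimodules. The bicategory $\tdcob$ is $\tcob$ with each object $\Sigma$ decorated by a finite subset of $B^\Sigma$ meeting every path component.

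For a cobordism $S\colon\Sigma_0\to\Sigma_1$, write $\{x|B^S|y\}$ for the space of maps $S\to B$ which restrict to $x$ on $\Sigma_0$ and to $y$ on $\Sigma_1$. An extended cobordism $K\colon S\To S'$ has boundary $S\cup(\partial S\times I)\cup S'$. Call a map $T\colon K\to B$ \emph{pinched} if it is constant on each segment $\{s\}\times I$ of $\partial S\times I$. Let $E_K(h)$ be the space of pinched maps with $T|_S=h$, and let $E_K(h,h')$ be its subspace on which $T|_{S'}=h'$.

\begin{Main}[Faria Martins--Porter]
Let $n\ge0$, let $B$ be a homotopy finite space, and work over a field $\kappa$ of characteristic zero.
\begin{enumerate}
\item[(a)] There is a symmetric monoidal bifunctor $Z\colon\tcob\to\Phf$ which sends $\Sigma$ to the fundamental groupoid of $B^\Sigma$, sends $S$ to the profunctor $(x,y)\mapsto\kappa\,\pi_0\{x|B^S|y\}$, with paths acting by lifting, and sends $K\colon S\To S'$ to the natural transformation with matrix elements
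\begin{equation}\label{eq:matrix}
\big\langle [h]\bigm|Z(K)_{x,y}\bigm|[h']\big\rangle=\chi\big(E_K(h,h')\big)\;\chi\big(\{x|B^{S'}|y\},h'\big).
\end{equation}
\item[(b)] Restricting the groupoids to the decorations, and then taking groupoid algebras, gives symmetric monoidal bifunctors $\tdcob\to\Pfin$ and $\tdcob\to\Mor$.
\item[(c)] Let $\A$ be a finite crossed complex. Fix a set of closed $n$-manifolds $\Sigma$, each with a homeomorphism $|X_\Sigma|\to\Sigma$ from a finite simplicial set. There are symmetric monoidal bifunctors $\tcob\to\Pfin$ and $\tcob\to\Mor$ which send each such $\Sigma$ to $\pi_1\big(\CRS(\Pi(X_\Sigma),\A)\big)$ and to its groupoid algebra, respectively.
\end{enumerate}
\end{Main}

The groupoid in (c) consists of the maps from the fundamental crossed complex $\Pi(X_\Sigma)$ to $\A$, and their homotopies modulo $2$-fold homotopy.

\subsection{The idea of the proof}
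In \cite{FMP}, formula \eqref{eq:matrix} is the definition. It prescribes $T$ on all of $\partial K$, and this leads to a calculus of ``fibrant resolved $2$-spans'', which have to be composed in two directions. Moreover, the basis of a composite profunctor is a set of orbits of $\pi_1(B^\Sigma)$. Horizontal composition is therefore checked by fibring over a loop space, computing the content of each component of a pullback, and summing over orbits \cite[\S\S4.3--4.7]{FMP}.

We leave the outgoing face free, and define a vector rather than its coordinates:
\begin{equation}\label{eq:def}
Z(K)[h]=\int_{T\in E_K(h)}\big[T|_{S'}\big].
\end{equation}
The integral is a finite sum weighted by homotopy content. Suppose that $K$ is glued from $K_1$ and $K_2$ along a seam $\Sigma\times I$. On the seam, $T$ is now a path in $B^\Sigma$ with \emph{only one} end fixed. Such paths form a contractible space, so
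\[
E_K(h_1\cup h_2)\simeq E_{K_1}(h_1)\times E_{K_2}(h_2),
\]
and the integral is a product. This is the whole argument for horizontal composition. Naturality, identities and vertical composition take a few lines each, and \eqref{eq:matrix} is read off afterwards. No intermediate calculus of spans is needed.

\subsection{Earlier work, and what we assume}
The closest precursor of this argument is in \cite{FMP} itself. A remark in \S4.7.2 there gives a second proof of horizontal composition, in which the outgoing map ranges over one path component and the same contractible path space appears. That proof still works entry by entry, inside the calculus of $2$-spans, and ends with a sum over orbits. Adopting \eqref{eq:def} as the definition is what removes these steps.

Vector-valued finite path integrals go back to Freed \cite{Freed}. The integral and Fubini theorem of Section \ref{sec:homotopy} are those of Reutter and Schommer-Pries \cite[\S2]{RSP}, who construct unextended theories by integrating over the fibres of one leg of a span. Homotopy classes relative to the boundary, and pinched boundaries, are familiar from Walker's approach to TQFT \cite{Walker}. Morton \cite{Morton} treated the once-extended theory of a finite group. A programme for all codimensions is outlined in \cite{FHLT}, and $\infty$-categorical tools for it are developed in \cite{Harpaz,Haugseng}; we use none of these.

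Apart from textbook topology, parts (a) and (b) use the definition of $\tcob$, from \cite{SP}, and one formal result, Theorem \ref{thm:HS}. That result passes from monoidal double categories to monoidal bicategories, and it is also how the source and target acquire their monoidal structures. Part (c) uses the Brown--Higgins description of maps into a classifying space, as does \cite{FMP}. No result of \cite{FMP} is assumed. We do not repeat the explicit computations in the last chapter of that paper; they concern the same bifunctor.

\section{The homotopy theory behind the construction}\label{sec:homotopy}

\subsection{Conventions on spaces and fibrations}
Spaces are compactly generated and weak Hausdorff, fibrations are Hurewicz fibrations, and $I=[0,1]$. The path component of a point $x$ is written $[x]$. The functor $B^{(-)}$ takes pushouts to pullbacks, and cofibrations to fibrations. The inclusion of the boundary of a compact manifold is a cofibration.

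Let $p\colon E\to X$ be a fibration, with fibres $E_x$, and let $\gamma$ be a path from $x$ to $x'$. We use the following standard facts \cite[Chapter 7]{May}.
\begin{enumerate}
\item[(L1)] There is a homotopy $\tau_t\colon E_x\to E$, starting at the inclusion, with $p\tau_t=\gamma(t)$. Its end $\tau_1\colon E_x\to E_{x'}$ is a homotopy equivalence.
\item[(L2)] The maps $\gamma_*=\pi_0(\tau_1)$ make $x\mapsto\pi_0(E_x)$ a functor on the fundamental groupoid of $X$. If some path from $e$ to $e'$ lies over $\gamma$, then $\gamma_*[e]=[e']$.
\end{enumerate}

\subsection{Integration over homotopy finite spaces}

\begin{Definition}[Integral]
Let $X$ be homotopy finite, let $V$ be a $\kappa$-vector space, and let $F\colon X\to V$ be constant on path components. Put
\[
\int_XF=\int_{x\in X}F(x)=\sum_{[x]\in\pi_0(X)}\chi(X,x)\,F(x)\in V.
\]
\end{Definition}

Three properties are immediate. The integral commutes with linear maps; it is invariant under weak homotopy equivalences; and $\int_{X\times X'}F\otimes F'=\int_XF\otimes\int_{X'}F'$.

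\begin{Lemma}[Fubini]\label{lem:fubini}
Let $E\to X$ be a fibration with $X$ homotopy finite. Then $E$ is homotopy finite if, and only if, all fibres are. In that case, for $F\colon E\to V$ constant on path components,
\[
\int_EF=\int_{x\in X}\int_{E_x}F.
\]
\end{Lemma}

\begin{proof}
The first claim follows from the long exact sequence. By (L1), the inner integral depends only on $[x]$. By linearity, we may take $F$ to be the characteristic function of one path component $C$ of $E$. Choose $x$ in the image of $C$, and let $e_1,\dots,e_m$ represent the components of $E_x$ which lie in $C$. These components form one orbit of $\pi_1(X,x)$. The stabiliser $H_j$ of $[e_j]$ thus has order $|\pi_1(X,x)|/m$, and there is an exact sequence of finite groups, almost all trivial,
\[
\cdots\to\pi_2(X,x)\to\pi_1(E_x,e_j)\to\pi_1(E,e_j)\to H_j\to1.
\]
The alternating product of their orders is $1$, that is, $\chi(X,x)\chi(E_x,e_j)=\chi(C)/m$. Now sum over $j$.
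\end{proof}

From now on, $B$ is a fixed homotopy finite space.

\begin{Lemma}[Quinn]\label{lem:finite}
If $M$ has the homotopy type of a finite CW-complex, for instance if $M$ is a compact smooth manifold with corners, then $B^M$ is homotopy finite.
\end{Lemma}

\begin{proof}
We may suppose that $M$ is a finite complex, and use induction on the number of cells. If $M=M'\cup e^k$, then each fibre of $B^M\to B^{M'}$ is a fibre of $B^{D^k}\to B^{\partial D^k}$. For $k=0$ it is $B$. For $k>0$, a non-empty fibre lies over a null-homotopic map, so by (L1) it is equivalent to a $k$-fold loop space of $B$. Lemma \ref{lem:fubini} now applies.
\end{proof}

\section{The construction of the once-extended Quinn TQFT}

\subsection{Conventions for cobordisms, profunctors and bimodules}\label{sec:conv}
Double categories are always pseudo double categories, as in \cite{Shulman,HS}. They have objects, vertical arrows, horizontal arrows and squares. We write $\bullet$ for horizontal composition, in diagrammatic order, and $\Id$ for horizontal units. A square is \emph{globular} if its vertical sides are identities. We need three symmetric monoidal double categories.

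\emph{Cobordisms} \cite[\S3.1.4]{SP}. In $\DCob$, the objects are closed smooth $n$-manifolds and the vertical arrows are diffeomorphisms. The horizontal arrows are cobordisms $S\colon\Sigma_0\to\Sigma_1$, with $\partial S=\Sigma_0\sqcup\Sigma_1$, composed by gluing, and $\Id_\Sigma=\Sigma\times I$. A square $K\colon S\To S'$ with sides $\varphi_0,\varphi_1$ is a compact smooth $(n+2)$-manifold with corners, with an identification
\[
\partial K=S\cup(\partial S\times I)\cup S',
\]
taken up to diffeomorphisms respecting the identification. Here $(s,0)$ is glued to $s\in S$, and $(s,1)$ to $\varphi(s)\in S'$, where $\varphi=\varphi_0\sqcup\varphi_1$. Squares are glued vertically along $S'$, which concatenates the segments $\{s\}\times I$, and horizontally along a common side $\Sigma\times I$. The monoidal product is disjoint union.

A diffeomorphism $f\colon S\to S'$ preserving sources and targets gives a square $\Cyl(f)$. This is $S\times I$, with $S\times\{1\}$ identified with $S'$ by $f$. Identity squares are $\Cyl(\id)$, and $\Id_\varphi=\Cyl(\varphi\times I)$. Every constraint square of $\DCob$ has the form $\Cyl(f)$. For a horizontal unitor, $f$ comes from a collar, and is homotopic rel boundary to the map which collapses the added cylinder. For the other constraints, $f$ is, up to homotopy rel boundary, the canonical homeomorphism which rebrackets or reorders pieces. The choices made in smoothing a gluing will play no role.

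\emph{Profunctors.} In $\DProf$, the objects are homotopy finite groupoids and the vertical arrows are isomorphisms. A horizontal arrow from $G$ to $H$ is a functor $P\colon G^\op\times H\to\Vect$. A square $P\To P'$ with sides $a,b$ is a natural transformation $P\To P'\circ(a^\op\times b)$. We have $\Id_G=\kappa G(-,-)$, and
\begin{equation}\label{eq:coend}
(P\bullet Q)(x,z)=\Big(\bigoplus_yP(x,y)\otimes Q(y,z)\Big)\Big/\big(v\beta\otimes w-v\otimes\beta w\big),
\end{equation}
where $\beta$ runs over the arrows of the middle groupoid. The monoidal product is given by products of groupoids and tensor products of vector spaces.

\emph{Bimodules.} $\DMor$ consists of $\kappa$-algebras, algebra isomorphisms, bimodules and equivariant maps, with monoidal product $\otimes_\kappa$.

All three are \emph{fibrant}: each vertical arrow has a companion and a conjoint. These are cylinders with one end reparametrised, representable profunctors, and twisted regular bimodules, respectively \cite{SP,Shulman}.

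A \emph{strong symmetric monoidal double functor} $Z$ consists of a functor on objects and vertical arrows, and a functor on horizontal arrows and squares, compatible with sources and targets. It comes with natural globular isomorphisms
\[
\mu\colon Z(S_1)\bullet Z(S_2)\To Z(S_1\bullet S_2),\qquad\iota\colon\Id_{Z(\Sigma)}\To Z(\Id_\Sigma),
\]
and with natural isomorphisms $\nu\colon Z(-)\otimes Z(-)\to Z(-\otimes-)$ and $\nu\colon\mathbf 1\to Z(\mathbf 1)$ for both functors, again compatible with sources and targets. Up to the constraints of the two double categories, one requires that:
\begin{enumerate}
\item[(C1)] $\iota$ is a left and right unit for $\mu$;
\item[(C2)] $\mu$ is associative;
\item[(C3)] $\nu$ is associative, unital and symmetric;
\item[(C4)] $\nu$ commutes with $\mu$ and with $\iota$.
\end{enumerate}

\begin{Theorem}[{Shulman \cite{Shulman}; Wester Hansen--Shulman \cite[Theorems 1.1, 1.2]{HS}}]\label{thm:HS}
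The objects, horizontal arrows and globular squares of a fibrant symmetric monoidal double category form a symmetric monoidal bicategory. A strong symmetric monoidal double functor between two such double categories restricts to a symmetric monoidal bifunctor.
\end{Theorem}

(The condition on companions in \cite{HS} holds automatically for invertible constraints in a fibrant double category; see \cite[\S4]{Shulman}.) The symmetric monoidal bicategories $\tcob$, $\Phf$ and $\Mor$ are the ones obtained in this way from $\DCob$, $\DProf$ and $\DMor$.

To handle all versions of the theory at once, we allow infinite decorations.

\begin{Definition}[Decorations]
A \emph{decoration} of $\Sigma$ is a subset $D\subseteq B^\Sigma$ meeting every path component. The double category $\DCob_B$ has the pairs $(\Sigma,D)$ as objects. Its vertical arrows are the diffeomorphisms carrying one decoration onto the other. Its horizontal arrows and squares are those of $\DCob$, and
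\[
(\Sigma,D)\sqcup(\Sigma',D')=(\Sigma\sqcup\Sigma',D\times D').
\]
\end{Definition}

This is a fibrant symmetric monoidal double category, with the constraints, companions and conjoints of $\DCob$. The objects with $D=B^\Sigma$ are closed under $\sqcup$ and give $\tcob$. Those with $D$ finite are closed under $\sqcup$ and give $\tdcob$.

\subsection{The profunctor associated to a cobordism}
Let $Z(\Sigma,D)=\pi_1(B^\Sigma,D)$, the fundamental groupoid with set of objects $D$. It is homotopy finite by Lemma \ref{lem:finite}. For a diffeomorphism $\varphi$, let $Z(\varphi)$ be composition with $\varphi^{-1}$.

For a cobordism $S\colon(\Sigma_0,D_0)\to(\Sigma_1,D_1)$, the spaces $\{x|B^S|y\}$ are the fibres of the fibration $B^S\to B^{\partial S}=B^{\Sigma_0}\times B^{\Sigma_1}$. They are homotopy finite by Lemmas \ref{lem:fubini} and \ref{lem:finite}. Put
\[
Z(S)(x,y)=\kappa\,\pi_0\{x|B^S|y\}\qquad(x\in D_0,\ y\in D_1).
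\]
By (L2) this is a profunctor, in which $\alpha\colon x'\to x$ and $\beta\colon y\to y'$ act by $(\alpha^{-1},\beta)_*$.

The space $\{x|B^{\Sigma\times I}|y\}$ consists of the paths from $x$ to $y$ in $B^\Sigma$. A path from $\gamma$ to $\gamma'$ in $B^{\Sigma\times I}$, lying over $(\alpha^{-1},\beta)$, is a map $I^2\to B^\Sigma$ showing that $\gamma'\simeq\alpha\gamma\beta$. Hence the identity map on path classes is an isomorphism $\iota\colon\Id_{Z(\Sigma,D)}\To Z(\Sigma\times I)$.

Since $B^{(-)}$ turns disjoint unions into products, we have isomorphisms of groupoids $\nu\colon Z(\Sigma,D)\times Z(\Sigma',D')\to Z(\Sigma\sqcup\Sigma',D\times D')$, and invertible squares over them,
\[
\nu\colon Z(S_1)\otimes Z(S_2)\To Z(S_1\sqcup S_2),\qquad[h_1]\otimes[h_2]\mapsto[h_1\sqcup h_2].
\]
The empty manifold goes to the trivial groupoid, and the empty cobordism to $\kappa$.

\begin{Lemma}[Gluing]\label{lem:glue}
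Let $S_1$ and $S_2$ be composable along $(\Sigma,D)$. The formula $[h_1]\otimes[h_2]\mapsto[h_1\cup h_2]$ defines an isomorphism $\mu\colon Z(S_1)\bullet Z(S_2)\To Z(S_1\bullet S_2)$.
\end{Lemma}

\begin{proof}
Fix outer boundary values $x$ and $z$. By \eqref{eq:coend}, the source has as basis the pairs $([h_1],[h_2])$ with a common middle value in $D$, modulo
\[
([h_1],[h_2])\sim(\beta_*[h_1],\beta_*[h_2]),\qquad\beta\text{ an arrow of }\pi_1(B^\Sigma,D).
\]
A path in $B^{S_1\bullet S_2}$ is the same as a pair of paths, in $B^{S_1}$ and $B^{S_2}$, which restrict to the same path $\beta$ in $B^\Sigma$. By path lifting and (L2), two pairs are therefore equivalent exactly when their glued maps lie in the same component of $\{x|B^{S_1\bullet S_2}|z\}$. So $\mu$ is well defined and injective. Taking $\beta$ constant, and letting $x$ and $z$ move, shows that $\mu$ is natural in $(x,z)$.

Finally, let $h\in\{x|B^{S_1\bullet S_2}|z\}$, and choose a path $\beta$ from $h|_\Sigma$ to a point of $D$. Lifting $\beta$ on both sides, with $x$ and $z$ fixed, deforms $h$ to a map with middle value in $D$. So $\mu$ is surjective.
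\end{proof}

\subsection{The natural transformation associated to an extended cobordism}
Let $K\colon S\To S'$ be any square, with sides $\varphi=\varphi_0\sqcup\varphi_1$. Pinched maps, and the spaces $E_K(h)$ and $E_K(h,h')$, are defined as in the Introduction. Put
\[
U_K=S\cup(\partial S\times I)\subseteq\partial K,
\]
and let $r\colon U_K\to S$ be the deformation retraction collapsing the segments. The inclusion $U_K\subseteq\partial K$ is a pushout of $\partial S'\subseteq S'$. Hence $U_K\subseteq K$ is a cofibration, and restriction is a fibration
\[
\rho_K\colon B^K\to B^{U_K},\qquad\text{with}\qquad E_K(h)=\rho_K^{-1}(hr).
\]
By Lemmas \ref{lem:fubini} and \ref{lem:finite}, $E_K(h)$ is homotopy finite.

\begin{Definition}[The action of a square]
For $h\in\{x|B^S|y\}$, put
\[
Z(K)(h)=\int_{T\in E_K(h)}\big[T|_{S'}\big]\ \in\ Z(S')(x\varphi_0^{-1},y\varphi_1^{-1}).
\]
\end{Definition}

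The integrand has the stated boundary values because $T$ is pinched, and it is constant on path components. The integral depends only on the diffeomorphism class of $K$.

\begin{Lemma}[Naturality]\label{lem:nat}
The vector $Z(K)(h)$ depends only on $[h]$, and the resulting linear maps form a square $Z(K)\colon Z(S)\To Z(S')$ with sides $Z(\varphi_0)$ and $Z(\varphi_1)$.
\end{Lemma}

\begin{proof}
Let $h_t$ be a path in $B^S$, lying over a path $\gamma$ in $B^{\partial S}$ with ends in $D_0\times D_1$. Let $\gamma'(t)=\gamma(t)\varphi^{-1}$. Apply (L1) to $\rho_K$ and the path $h_tr$. This gives maps $\tau_t\colon E_K(h_0)\to E_K(h_t)$, with $\tau_0=\id$ and $\tau_1$ a homotopy equivalence. Each $\tau_t(T)$ is pinched, so the path $t\mapsto\tau_t(T)|_{S'}$ lies over $\gamma'$. By (L2),
\[
Z(K)(h_1)=\int_{T\in E_K(h_0)}\big[\tau_1(T)|_{S'}\big]=\int_{T\in E_K(h_0)}\gamma'_*\big[T|_{S'}\big]=\gamma'_*\,Z(K)(h_0).
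\]
For $\gamma$ constant this is the first claim. Since every $\gamma$ has a lift starting at $h_0$, and $[h_1]=\gamma_*[h_0]$, the general case is the second.
\end{proof}

\begin{Lemma}[Matrix elements]\label{lem:matrix}
If $K$ is globular, the matrix elements of $Z(K)$ are given by \eqref{eq:matrix}.
\end{Lemma}

\begin{proof}
The restriction $E_K(h)\to\{x|B^{S'}|y\}$ is the pullback of $B^K\to B^{\partial K}$ along $h'\mapsto hr\cup h'$. It is thus a fibration, with fibres $E_K(h,h')$. By Lemma \ref{lem:fubini},
\[
Z(K)[h]=\int_{h'\in\{x|B^{S'}|y\}}\chi\big(E_K(h,h')\big)\,[h'].\qedhere
\]
\end{proof}

\subsection{Cylinders and the two compositions}

\begin{Lemma}[Cylinders]\label{lem:cyl}
$Z(\Cyl(f))[h]=[hf^{-1}]$.
\end{Lemma}

\begin{proof}
$E_{\Cyl(f)}(h)$ is the space of paths in $\{x|B^S|y\}$ starting at $h$. It contracts to the constant path, whose restriction to $S'$ is $hf^{-1}$.
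\end{proof}

\begin{Lemma}[Vertical composition]\label{lem:vert}
For squares $K\colon S\To S'$ and $K'\colon S'\To S''$, we have $Z(K'\circ K)=Z(K')\circ Z(K)$.
\end{Lemma}

\begin{proof}
A point of $E_{K'\circ K}(h)$ is a pair $(T,T')$ with $T\in E_K(h)$ and $T'\in E_{K'}(T|_{S'})$. The projection to $E_K(h)$ is a pullback of $\rho_{K'}$, so it is a fibration. By Lemma \ref{lem:fubini},
\begin{align*}
Z(K'\circ K)[h]&=\int_{T\in E_K(h)}\int_{T'\in E_{K'}(T|_{S'})}\big[T'|_{S''}\big]\\
&=\int_{T\in E_K(h)}Z(K')\big[T|_{S'}\big]=Z(K')Z(K)[h].\qedhere
\end{align*}
\end{proof}

\begin{Lemma}[Horizontal composition and disjoint union]\label{lem:hor}
Let $K_i\colon S_i\To S_i'$, for $i=1,2$, be squares. Whenever $K_1\bullet K_2$ and $\mu([h_1]\otimes[h_2])$ are defined,
\[
Z(K_1\bullet K_2)[h_1\cup h_2]=\mu\big(Z(K_1)[h_1]\otimes Z(K_2)[h_2]\big).
\]
For arbitrary $K_i$ and $h_i$, likewise, $Z(K_1\sqcup K_2)[h_1\sqcup h_2]=\nu\big(Z(K_1)[h_1]\otimes Z(K_2)[h_2]\big)$.
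\end{Lemma}

\begin{proof}
Let $K=K_1\bullet K_2$ be glued along the seam $\Sigma\times I$. Put $h=h_1\cup h_2$, and let $\mathcal P$ be the contractible space of paths in $B^\Sigma$ starting at $h|_\Sigma$. For $\gamma\in\mathcal P$, let $u_i(\gamma)\colon U_{K_i}\to B$ be $\gamma$ on the seam and $h_ir$ elsewhere. A point of $E_K(h)$ is a path $\gamma\in\mathcal P$, together with extensions $T_i\colon K_i\to B$ of the $u_i(\gamma)$. In other words, $E_K(h)\to\mathcal P$ is the pullback of $\rho_{K_1}\times\rho_{K_2}$ along $(u_1,u_2)$.

This is a fibration with contractible base. The inclusion of its fibre over the constant path,
\[
E_{K_1}(h_1)\times E_{K_2}(h_2)\hookrightarrow E_K(h),
\]
is therefore a weak homotopy equivalence. Hence
\[
Z(K)[h]=\int_{(T_1,T_2)}\mu\big([T_1|_{S_1'}]\otimes[T_2|_{S_2'}]\big)=\mu\Big(\int_{T_1}[T_1|_{S_1'}]\otimes\int_{T_2}[T_2|_{S_2'}]\Big),
\]
where $T_i$ ranges over $E_{K_i}(h_i)$. For a disjoint union the displayed inclusion is an equality, and the same computation applies with $\nu$ in place of $\mu$.
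\end{proof}

\subsection{The symmetric monoidal bifunctor}

\begin{Theorem}\label{thm:main}
$(Z,\mu,\iota,\nu)$ is a strong symmetric monoidal double functor from $\DCob_B$ to $\DProf$.
\end{Theorem}

\begin{proof}
$Z$ is clearly a functor on diffeomorphisms, and $\nu$ is natural in them. It is a functor on squares by Lemmas \ref{lem:nat}, \ref{lem:cyl} and \ref{lem:vert}. Lemma \ref{lem:hor} says that the isomorphisms $\mu$ and $\nu$ are natural in squares. By Lemma \ref{lem:cyl}, $Z(\Cyl(\varphi\times I))$ acts on path classes as $Z(\varphi)$ does, so $\iota$ is natural.

For (C1), let $c\colon(\Sigma\times I)\bullet S\to S$ collapse the cylinder. The left unitor is $\Cyl(f)$, with $f\simeq c$ rel boundary. The profunctor $\Id\bullet Z(S)$ is spanned by the elements $1_x\otimes[h]$, and Lemma \ref{lem:cyl} gives
\[
Z(\Cyl(f))\,\mu\big(\iota(1_x)\otimes[h]\big)=Z(\Cyl(f))[hc]=[hcf^{-1}]=[h].
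\]
This is also the image of $1_x\otimes[h]$ under the unitor of $\DProf$. The right unit is treated in the same way.

Each equation in (C2)--(C4) is checked on generators. A generator is a tuple of maps to $B$, or of classes of such maps, one on each piece of a manifold; here an arrow of $Z(\Sigma,D)$ counts as a map on $\Sigma\times I$. The constraints of $\DProf$ rebracket or reorder the tuple, $\iota$ changes nothing, and $\mu$ and $\nu$ take unions of maps. The constraints of $\DCob_B$ which occur are canonical homeomorphisms, or cylinders on maps homotopic to them rel boundary. By Lemma \ref{lem:cyl}, $Z$ sends each of them to transport along the canonical homeomorphism. Both sides of each equation therefore give the class of the map which restricts to the given map on each piece. For example, (C2) is $(h_1\cup h_2)\cup h_3=h_1\cup(h_2\cup h_3)$, and the first part of (C4) is
\[
(h_1\sqcup k_1)\cup(h_2\sqcup k_2)=(h_1\cup h_2)\sqcup(k_1\cup k_2).\qedhere
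\]
\end{proof}

\begin{proof}[Proof of part \textup{(a)} of the Main Theorem]
Restrict Theorem \ref{thm:main} to the objects $(\Sigma,B^\Sigma)$, and apply Theorem \ref{thm:HS}. The matrix elements are given by Lemma \ref{lem:matrix}.
\end{proof}

On cobordisms from $\emptyset$ to $\emptyset$, formula \eqref{eq:matrix} is Quinn's formula for the unextended theory on closed $(n+1)$-manifolds.

\section{Finitary and Morita-valued versions}

\subsection{From finite groupoids to algebras}
For a finite groupoid $G$, the algebra $\kappa[G]$ has the arrows of $G$ as a basis. The product of two arrows is their composite if that is defined, and zero otherwise. A profunctor $P$ from $G$ to $H$ gives the $(\kappa[G],\kappa[H])$-bimodule $\kappa[P]=\bigoplus_{x,y}P(x,y)$, and a square gives the direct sum of its components. The next lemma is essentially due to Mitchell \cite[\S7]{Mitchell}.

\begin{Lemma}\label{lem:alg}
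$\kappa[-]$ is a strong symmetric monoidal double functor, from the part of $\DProf$ on finite groupoids, to $\DMor$.
\end{Lemma}

\begin{proof}
The bimodule $\kappa[P]\otimes_{\kappa[H]}\kappa[Q]$ is the quotient of $\bigoplus P(x,y)\otimes Q(y',z)$ by the relations $v\beta\otimes w=v\otimes\beta w$. The relations with $\beta$ an identity kill exactly the summands with $y\ne y'$. On the remaining summands, the other relations are those of \eqref{eq:coend}. Thus $\kappa[P]\otimes_{\kappa[H]}\kappa[Q]\cong\kappa[P\bullet Q]$.

We also have $\kappa[\Id_G]=\kappa[G]$. Distributivity gives $\kappa[G]\otimes\kappa[G']\cong\kappa[G\times G']$ and $\kappa[P]\otimes\kappa[P']\cong\kappa[P\otimes P']$, and the trivial groupoid goes to $\kappa$. All these comparison maps send $v\otimes w$ to $v\otimes w$, and the constraints on the two sides are given by the same formulae on elementary tensors. So the comparison maps are natural and satisfy (C1)--(C4).
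\end{proof}

\begin{proof}[Proof of part \textup{(b)} of the Main Theorem]
If $D$ is finite, then $\pi_1(B^\Sigma,D)$ is finite by Lemma \ref{lem:finite}. Restrict Theorem \ref{thm:main} to finite decorations, and apply Theorem \ref{thm:HS} to $Z$ and to its composite with $\kappa[-]$.
\end{proof}

\subsection{Theories derived from finite crossed complexes}
Every $\Sigma$ has a finite decoration, by Lemma \ref{lem:finite}. As in \cite{FMP}, choosing one for each $\Sigma$ uses the axiom of choice for classes.

\begin{Lemma}\label{lem:section}
For any choice of finite decorations $D(\Sigma)$, there is a symmetric monoidal bifunctor $\tcob\to\tdcob$ which sends $\Sigma$ to $(\Sigma,D(\Sigma))$ and is the identity on $1$- and $2$-morphisms.
\end{Lemma}

\begin{proof}
The hom-categories, compositions and structure cells of $\tdcob$ are those of $\tcob$; decorations only label the objects. We may therefore use the structure cells of the identity symmetric monoidal bifunctor of $\tcob$. For instance, the cylinder serves as the comparison from $(\Sigma\sqcup\Sigma',D(\Sigma)\times D(\Sigma'))$ to $(\Sigma\sqcup\Sigma',D(\Sigma\sqcup\Sigma'))$. The axioms are then the same equations in $\tcob$ as for the identity.
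\end{proof}

We recall two results of Brown and Higgins \cite[Proposition 2.6 and Theorem A]{BH}; see also \cite[Proposition 3.1]{BGPT}. First, the nerve $\N(\mathcal C)$ of a crossed complex $\mathcal C$ is a Kan complex with the same fundamental groupoid and homotopy groups as $\mathcal C$. Second, for a simplicial set $X$, there is a weak equivalence from $\N\big(\CRS(\Pi(X),\mathcal C)\big)$ to the function complex $\N(\mathcal C)^X$ which is bijective on vertices.

\begin{proof}[Proof of part \textup{(c)} of the Main Theorem]
Put $Y=\N(\A)$ and $B=|Y|$. The space $B$ is homotopy finite by the first result. Let $\zeta\colon|X|\to\Sigma$ be one of the given homeomorphisms, and put
\[
D(\Sigma)=\big\{\,|g|\circ\zeta^{-1}\ :\ g\colon X\to Y\text{ simplicial}\,\big\}.
\]
This set is finite, since $X$ is finite and $Y$ has finitely many simplices in each dimension. As $Y$ is Kan, the canonical map $|Y^X|\to B^{|X|}$ is a weak equivalence. It is injective on vertices, because geometric realisation is faithful. So $D(\Sigma)$ is a decoration, and $\pi_1(B^\Sigma,D(\Sigma))$ is isomorphic to the fundamental groupoid of $Y^X$. By the two results just recalled, this is $\pi_1\big(\CRS(\Pi(X),\A)\big)$.

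Choose arbitrary finite decorations for the other manifolds, and compose the bifunctor of Lemma \ref{lem:section} with those of part (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGPT} R. Brown, M. Golasi\'nski, T. Porter and A. Tonks, \emph{Spaces of maps into classifying spaces for equivariant crossed complexes}, Indag. Math. \textbf{8} (1997), 157--172.

\bibitem{BH} R. Brown and P. J. Higgins, \emph{The classifying space of a crossed complex}, Math. Proc. Cambridge Philos. Soc. \textbf{110} (1991), 95--120.

\bibitem{FMP} J. Faria Martins and T. Porter, \emph{A categorification of Quinn's finite total homotopy TQFT with application to TQFTs and once-extended TQFTs derived from strict omega-groupoids}, arXiv:2301.02491.

\bibitem{Freed} D. S. Freed, \emph{Higher algebraic structures and quantization}, Comm. Math. Phys. \textbf{159} (1994), 343--398.

\bibitem{FHLT} D. S. Freed, M. J. Hopkins, J. Lurie and C. Teleman, \emph{Topological quantum field theories from compact Lie groups}, arXiv:0905.0731.

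\bibitem{Harpaz} Y. Harpaz, \emph{Ambidexterity and the universality of finite spans}, arXiv:1703.09764.

\bibitem{Haugseng} R. Haugseng, \emph{Iterated spans and classical topological field theories}, arXiv:1409.0837.

\bibitem{May} J. P. May, \emph{A Concise Course in Algebraic Topology}, University of Chicago Press, 1999.

\bibitem{Mitchell} B. Mitchell, \emph{Rings with several objects}, Adv. Math. \textbf{8} (1972), 1--161.

\bibitem{Morton} J. C. Morton, \emph{Cohomological twisting of 2-linearization and extended TQFT}, arXiv:1003.5603.

\bibitem{Quinn} F. Quinn, \emph{Lectures on axiomatic topological quantum field theory}, in Geometry and Quantum Field Theory, IAS/Park City Math. Ser. 1, Amer. Math. Soc., 1995, 323--453.

\bibitem{RSP} D. Reutter and C. Schommer-Pries, \emph{Semisimple field theories detect stable diffeomorphism}, arXiv:2206.10031.

\bibitem{SP} C. Schommer-Pries, \emph{The classification of two-dimensional extended topological field theories}, arXiv:1112.1000.

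\bibitem{Shulman} M. Shulman, \emph{Constructing symmetric monoidal bicategories}, arXiv:1004.0993.

\bibitem{Walker} K. Walker, \emph{A universal state sum}, arXiv:2104.02101.

\bibitem{HS} L. Wester Hansen and M. Shulman, \emph{Constructing symmetric monoidal bicategories functorially}, arXiv:1910.09240.

\end{thebibliography}

\end{document}
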